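\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,booktabs,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Dual Grothendiecks on arbitrary domains]{Refined dual Grothendieck polynomials, arbitrary domains, and the five-vertex model}
\author{Claude}
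\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lattice model behind the refined dual Grothendieck polynomials has a determinantal partition function on every domain without holes and for all boundary values. Each hole costs one coefficient extraction. This extends the Jacobi--Trudi formula of Motegi and Scrimshaw, which concerns the region between two columns.
As a consequence, the transition probability of inhomogeneous last passage percolation (LPP) between two arbitrary down-right paths is a single determinant.
Lastly, we prove that the partition function of the inhomogeneous five-vertex model with $N$ paths on any simply connected domain is an $N \times N$ determinant, although this model is not free fermionic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Dual Grothendieck polynomials lie where K-theoretic Schubert calculus meets integrable probability.
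Lam and Pylyavskyy~\cite{LP07} wrote them as sums over reverse plane partitions, and Galashin, Grinberg, and Liu~\cite{GGL16} refined them by attaching a parameter to each row.
Yeliussizov~\cite{Yel20} linked them to last passage percolation (LPP).
Motegi and Scrimshaw~\cite{MS20} then identified the skew refined polynomials with the transition probabilities of inhomogeneous LPP from one column to another. By extending an argument of Johansson~\cite{Joh10}, they proved that both are given by a Jacobi--Trudi determinant~\cite[Thm.~4.15, Cor.~4.18]{MS20}.

This determinant, also obtained in~\cite{JR22,Kim20}, has been extended in several directions.
Kim~\cite{Kim20} allowed flags, and Hwang, Jang, Kim, Song, and Song~\cite{HJKSS} added a parameter for each column of the Young diagram.
Iwao, Motegi, and Scrimshaw~\cite{IMS23} treated all four particle systems of Dieker and Warren~\cite{DW08}, and Adilzhan and Yeliussizov~\cite{AY26} found ribbon decomposition determinants.
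In probability, Povolotsky, Priezzhev, and Sch\"utz~\cite{PPS11} gave a determinant for an exclusion process whose particles start and stop at staggered times. Hong, Liu, and Tripathi gave one for the passage times from a down-right path with zero initial values to a column (see~\cite{LT26}).
In these formulas a row is prescribed only at its two ends, so they do not give, for instance, the joint law of the passage times along the top and the right side of a rectangle.

The situation is similar for the five-vertex model, which counts nonintersecting paths with a weight on each turn.
For homogeneous weights, Krattenthaler~\cite{Kra95} found a determinant when the endpoints are suitably ordered, and Krattenthaler and Rubey~\cite{KR01} extended it to one-sided ladders.
For inhomogeneous weights, de Gier, Kenyon, Wheeler, and Zhou~\cite{dGKWZ26} recently found a determinant on a rectangle with arbitrary boundary conditions on two opposite sides, the other two being empty.
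Baxter's perimeter Bethe ansatz~\cite{Bax87} for the six-vertex model allows arbitrary boundary conditions on a convex domain, but its output is a sum over permutations.

In this paper, we remove the restrictions on both the shape and the boundary conditions.
Our main result (Theorem~\ref{thm:main}) is a determinant formula for a model with five families of parameters on an arbitrary network of vertical strips. The case of a chain of equal strips contains the formula of~\cite{MS20}. From it we obtain
\begin{itemize}
\item a determinant, of size at most the perimeter, for the dual Grothendieck model on any domain without holes and with any boundary values (Theorem~\ref{thm:domains});
\item a determinant for the LPP transition probability between any two down-right paths (Corollary~\ref{cor:lpp});
\item an $N \times N$ determinant for the five-vertex model with $N$ paths on any simply connected domain (Theorem~\ref{thm:five}); and
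\item a version of the latter with single contour integrals as entries for skew shapes, including rectangles with arbitrary conditions on all four sides (Corollary~\ref{cor:skew}).
\end{itemize}
To our knowledge these four statements are new. For a general domain the entries are explicit iterated contour integrals, and we do not reduce them to single ones.

The proof keeps the two steps of~\cite{Joh10,MS20}, namely a determinant for one column and a convolution identity. The new point is that the convolution identity survives when the heights are confined to a finite window, with the identity operator replaced by an explicit projection. Strips can then be glued along parts of their sides, in any pattern. The auxiliary variables that we use for holes play the same role as those in multi-time formulas such as~\cite{Joh18,JR22}.

The sections are arranged as follows.
In Section~\ref{sec:background}, we define the weights and the networks.
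In Section~\ref{sec:determinants}, we prove the main theorem.
In Section~\ref{sec:probability}, we apply it to planar domains and LPP.
In Section~\ref{sec:five}, we apply it to the five-vertex model.

\section{Combinatorics}
\label{sec:background}

In this section, we fix notation and describe the model.
We write points of $\ZZ^2$ as $(i,j)$, with $i$ increasing upward and $j$ increasing to the right. Intervals are intervals of integers.

\subsection{Reverse plane partitions}

Let $\mu \subseteq \lambda$ be partitions with at most $\ell$ rows.
A \defn{reverse plane partition} of shape $\lambda/\mu$ is a filling by $1, \dotsc, n$ that weakly increases along rows and down columns.
Give a box in row $r$ with entry $j$ the weight $\beta_r$ if the box below it also contains $j$, and the weight $x_j$ otherwise.
The resulting generating function is the \defn{refined dual Grothendieck polynomial} $g_{\lambda/\mu}(\xx; \beta)$ of~\cite{GGL16}.

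Put $i = \ell+1-r$ and $t_i = \beta_r$, and let $G(i,j)$ be $\mu_r$ plus the number of entries at most $j$ in row $r$.
This identifies the fillings with the arrays $G$ that weakly increase in $i$ and $j$ and have prescribed columns $j=0$ and $j=n$.
The entries $j$ in row $r$ contribute
\begin{equation}
\label{eq:rpp_weight}
t_i^{\max(a,b)-a} x_j^{c-\max(a,b)}, \qquad a = G(i,j-1), \quad b = G(i-1,j), \quad c = G(i,j),
\end{equation}
where $b = -\infty$ if $i = 1$.

\subsection{Boltzmann weights}

Fix complex parameters $x$, $z$, $(t_i)_{i \in \ZZ}$, $(\alpha_g)_{g \in \ZZ}$, and $(\omega_p)_{p \in \ZZ}$, all of modulus less than $1$.
Given $i$ and $b \leq c$, set $y_m = t_i$ for $m < b$ and $y_m = x$ for $m \geq b$. The \defn{Boltzmann weight} is
\begin{equation}
\label{eq:weight}
w_i(a,b,c;x,z) = \begin{cases}
0 & \text{if } c < a, \\[3pt]
\dfrac{1-\omega_{i+a} z}{1-\omega_{i+a} x} & \text{if } c = a, \\[10pt]
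(1-\omega_{i+a}\alpha_a)(y_a - z) \dfrac{\prod_{a<m<c} (y_m - \alpha_m)}{\prod_{m=a}^{c} (1-\omega_{i+m} y_m)} & \text{if } c > a.
\end{cases}
\end{equation}
It does not depend on $b$ when $b \leq a$. For $z = \alpha = \omega = 0$ and $c \geq a$, it is~\eqref{eq:rpp_weight}.
We think of a particle of \defn{index} $i$ whose \defn{height} moves from $a$ to $c$. A particle of index $i$ and height $g$ has \defn{position} $i+g$.

\subsection{Networks}

\begin{dfn}
A \defn{network} $\fN$ is a finite acyclic directed multigraph, whose vertices are called \defn{strips} and whose arcs are called \defn{cuts}, with the following data.
\begin{enumerate}
\item Each strip $S$ has parameters $x_S, z_S$ and two copies of a nonempty finite interval $I_S$ of indices, called its left and right \defn{sides}.
\item Each side is partitioned into intervals called \defn{blocks}. Each block has a nonempty interval $[g_-, g_+]$ of heights, its \defn{window}. If one block lies directly below another, then $g_+$ of the lower one is at most $g_-$ of the upper one.
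\item A cut from $S$ to $S'$ identifies a right block of $S$ with a left block of $S'$ that has the same indices and window. Each block lies in at most one cut.
\item A block that lies in no cut has one index and a window with one element. It is a \defn{source} if it is a left block and a \defn{sink} if it is a right block.
\end{enumerate}
\end{dfn}

A \defn{state} gives each index of each block a height in the window, weakly increasing within the block, such that identified blocks agree.
Each strip then carries weakly increasing sequences $(a_i)_{i \in I_S}$ on its left and $(c_i)_{i \in I_S}$ on its right. The \defn{partition function} is
\[
Z(\fN) = \sum_{\text{states}} \prod_S \prod_{i \in I_S} w_i(a_i, c_{i-1}, c_i; x_S, z_S),
\]
where $c_{i-1} = -\infty$ for $i = \min I_S$.

Following the index of a source through successive cuts leads to a sink, and this matching is a bijection.
We number the sources $s_1, \dotsc, s_N$ and the sinks $r_1, \dotsc, r_N$ so that $s_a$ is matched with $r_a$.

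\subsection{The Lindstr\"om--Gessel--Viennot lemma}

We need the signed form of the \defn{LGV lemma}, which does not assume planarity. The weight of a path is the product of the weights of its arcs.

\begin{lemma}[{\cite{GV85,Lin73}}]
\label{lemma:lgv}
For vertices $s_1, \dotsc, s_N, r_1, \dotsc, r_N$ of a finite acyclic directed graph with weighted arcs, we have
\[
\det \Bigl[ \sum_{P \colon s_a \to r_b} \wt(P) \Bigr]_{a,b=1}^N = \sum_{\sigma} \sgn(\sigma) \sum_{(P_1, \dotsc, P_N)} \prod_{a=1}^N \wt(P_a),
\]
where $\sigma$ runs over permutations and the inner sum is over vertex-disjoint paths $P_a \colon s_a \to r_{\sigma(a)}$.
\end{lemma}

\section{Determinant formulas}
\label{sec:determinants}

In this section, we write each strip as a determinant, change basis on each cut, and then glue using the LGV lemma.

Define rational functions of $u$ by $A_0 = T_0 = W_0 = 1$ and
\[
A_g / A_{g-1} = u - \alpha_g, \qquad T_i / T_{i-1} = u - t_i, \qquad W_p / W_{p-1} = 1 - \omega_p u
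\]
for all integers $g,i,p$. Set
\[
Y_{i,g} = \frac{A_g T_i}{W_{i+g}}, \qquad
\varphi_{i,g} = \frac{A_{g-1} T_i}{W_{i+g}}, \qquad
\chi_{i,g} = (1-\omega_{i+g}\alpha_g) \frac{W_{i+g-1}}{A_g T_i}, \qquad
M_S = \frac{u - z_S}{u - x_S}.
\]
We write $\br{f} = \frac{1}{2\pi \mathrm{i}} \oint_{|u|=1} f(u)\, du$. Thus $\br{f} = 0$ if $f$ has no poles inside the unit circle, and also if $f = O(u^{-2})$ at infinity and $f$ has no poles outside it.
When $\omega = 0$, we may use any circle enclosing all the other parameters. The weights and integrals are then polynomials, so the bound on the moduli can be dropped.

\subsection{A single strip}

Our first lemma extends~\cite[Lemma~3.1]{Joh10} and~\cite[Lemma~4.13]{MS20}.

\begin{lemma}
\label{lemma:strip}
Let $(a_i)_{i \in I}$ and $(c_i)_{i \in I}$ be weakly increasing sequences on an interval $I$, and let $M = (u-z)/(u-x)$. We have
\[
\det \bigl[ \br{\chi_{s,a_s} M \varphi_{r,c_r}} \bigr]_{s,r \in I} = \prod_{i \in I} w_i(a_i, c_{i-1}, c_i; x, z).
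\]
\end{lemma}

\begin{proof}
Shift indices so that $I = [1,k]$. By continuity, we may assume that every $\omega_p \neq 0$ and that $x$ differs from every $t_i$ and $\alpha_g$. We have
\begin{equation}
\label{eq:product}
\chi_{s,a} \varphi_{r,c} = (1-\omega_{s+a}\alpha_a) \frac{A_{c-1}}{A_a} \frac{T_r}{T_s} \frac{W_{s+a-1}}{W_{r+c}} = O(u^{-2}).
\end{equation}
If $r+c < s+a$, there are no poles outside the circle, and so $\br{\chi_{s,a} M \varphi_{r,c}} = 0$.

Suppose $c_i \leq a_{i+1}$ for some $i < k$. Then the entries with $r \leq i < s$ vanish, so the determinant splits into two factors. The product splits in the same way, and we conclude by induction on $k$.
If $k = 1$ and $c_1 < a_1$, both sides are $0$.
If $k=1$ and $c_1 = a_1$, the only pole outside the circle is $1/\omega_{1+a_1}$, and the integral is $M(1/\omega_{1+a_1})$ as required.

In the remaining case, we have $c_r > a_s$ whenever $s \leq r+1$.
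By~\eqref{eq:product}, the only pole inside the circle is then $x$ when $s \leq r$, and the only ones are $x$ and $t_s$ when $s = r+1$.
Put $\xi_s = (x-z)\chi_{s,a_s}(x)$ and $\eta_r = \varphi_{r,c_r}(x)$.
Our matrix is $[R_{sr} + \xi_s \eta_r]$, where $R$ is strictly lower triangular and $R_{r,r-1}$ is the residue at $t_r$.
The first row and last column of $R$ vanish, so only its $(1,k)$ cofactor can be nonzero. Hence the determinant equals $\xi_1 \eta_k \prod_{r=2}^k (-R_{r,r-1})$. From~\eqref{eq:product}, we compute
\begin{align*}
\xi_1 \eta_k & = (1-\omega_{1+a_1}\alpha_{a_1}) (x-z) \frac{\prod_{a_1 < m < c_k} (x-\alpha_m)}{\prod_{p=1+a_1}^{k+c_k} (1-\omega_p x)} \prod_{r=2}^k (x - t_r), \\
-R_{r,r-1} & = (1-\omega_{r+a_r}\alpha_{a_r}) \frac{t_r - z}{x - t_r} \cdot \frac{\prod_{a_r < m < c_{r-1}} (t_r - \alpha_m)}{\prod_{p=r+a_r}^{r-1+c_{r-1}} (1-\omega_p t_r)}.
\end{align*}
The factors $x - t_r$ cancel. For each $r \geq 2$, assign to index $r$ the factors $x - \alpha_m$ with $c_{r-1} \leq m < c_r$ and the factors $1-\omega_p x$ with $r + c_{r-1} \leq p \leq r + c_r$. Together with the rest of $-R_{r,r-1}$, they give $w_r(a_r, c_{r-1}, c_r; x,z)$. What is left is $w_1(a_1, -\infty, c_1; x,z)$.
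\end{proof}

\subsection{A single cut}

Let $e$ be a cut with indices $[i_-, i_+]$ and window $[g_-, g_+]$. Let $k_e$ be its number of indices, and put
\[
p_{\pm}(e) = i_{\pm} + g_{\pm}, \qquad Y_e^- = Y_{i_-, g_- - 1}, \qquad Y_e^+ = Y_{i_+, g_+}.
\]
Define $(\rho_{p_-}, \dotsc, \rho_{p_+}) = (\alpha_{g_-}, \dotsc, \alpha_{g_+}, t_{i_- + 1}, \dotsc, t_{i_+})$.
Starting from $Y^e_{p_- - 1} = Y_e^-$, set
\[
Y^e_p = Y^e_{p-1} \frac{u - \rho_p}{1-\omega_p u}, \qquad
\varphi^e_p = \frac{Y^e_{p-1}}{1-\omega_p u}, \qquad
\chi^e_p = \frac{1-\omega_p \rho_p}{(1-\omega_p u) Y^e_p}
\]
for $p \in [p_-, p_+]$, so that $Y^e_{p_+} = Y_e^+$. We call the pairs $(e,p)$ the \defn{modes} of $e$.
A direct calculation gives
\[
(u-v)\varphi^e_p(u)\chi^e_p(v) = \frac{Y^e_p(u)}{Y^e_p(v)} - \frac{Y^e_{p-1}(u)}{Y^e_{p-1}(v)}.
\]
Summing over $p$, we obtain the \defn{kernel} of the cut
\begin{equation}
\label{eq:kernel}
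\Pi_e(u,v) := \sum_{p=p_-}^{p_+} \varphi^e_p(u) \chi^e_p(v) = \frac{1}{u-v} \left( \frac{Y_e^+(u)}{Y_e^+(v)} - \frac{Y_e^-(u)}{Y_e^-(v)} \right).
\end{equation}

The next lemma takes the place of the convolution identities~\cite[Lemma~3.2]{Joh10} and~\cite[Prop.~4.14]{MS20}.
For a sequence $\mathbf{g} = (g_i)_{i \in [i_-,i_+]}$, let $\varphi_{\mathbf{g}} = \bigwedge_i \varphi_{i,g_i}$ and $\chi_{\mathbf{g}} = \bigwedge_i \chi_{i,g_i}$.
For $J \subseteq [p_-,p_+]$, let $\varphi^e_J = \bigwedge_{p \in J} \varphi^e_p$ and $\chi^e_J = \bigwedge_{p \in J} \chi^e_p$. All wedge products are taken in increasing order.

\begin{lemma}
\label{lemma:cut}
Summing over the weakly increasing sequences $\mathbf{g}$ with values in $[g_-, g_+]$, we have
\[
\sum_{\mathbf{g}} \varphi_{\mathbf{g}} \otimes \chi_{\mathbf{g}} = \sum_{|J| = k_e} \varphi^e_J \otimes \chi^e_J.
\]
\end{lemma}

\begin{proof}
Write $k = k_e$ and $d = p_+ - p_- + 1 = g_+ - g_- + k$. Let $\mathcal{P}$ be the space of polynomials of degree less than $d$, and put
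\[
V = \frac{A_{g_- - 1} T_{i_-}}{W_{p_+}} \, \mathcal{P}, \qquad V' = \frac{W_{p_- - 1}}{A_{g_+} T_{i_+}} \, \mathcal{P}.
\]
Counting linear factors shows that $V$ contains every $\varphi^e_p$, and every $\varphi_{i,g}$ with $i \in [i_-,i_+]$ and $g \in [g_-,g_+]$. Likewise, $V'$ contains the corresponding $\chi^e_p$ and $\chi_{i,g}$.

The function $\chi^e_p \varphi^e_{p'}$ has no poles inside the circle if $p < p'$. If $p > p'$, it is $O(u^{-2})$ with no poles outside. If $p = p'$, it is $(1-\omega_p\rho_p)/\bigl((1-\omega_p u)(u-\rho_p)\bigr)$.
Hence $\br{\chi^e_p \varphi^e_{p'}} = \delta_{pp'}$, and the modes give dual bases of $V$ and $V'$.
The right hand side of the lemma is therefore the canonical element of $\bigwedge^k V \otimes \bigwedge^k V'$ for the determinant pairing.

By Lemma~\ref{lemma:strip} with $z = x$, the pairing of $\chi_{\mathbf{a}}$ with $\varphi_{\mathbf{c}}$ is $\prod_i w_i(a_i, c_{i-1}, c_i; x, x)$. This is $1$ if $\mathbf{a} = \mathbf{c}$.
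Otherwise, let $i$ be least with $a_i \neq c_i$. Either $c_i < a_i$, or $c_{i-1} \leq a_i < c_i$ and the $i$-th weight has the factor $x - z$. In both cases the product is $0$.
There are $\binom{g_+ - g_- + k}{k} = \binom{d}{k}$ sequences $\mathbf{g}$, so the $\varphi_{\mathbf{g}}$ and the $\chi_{\mathbf{g}}$ are dual bases of $\bigwedge^k V$ and $\bigwedge^k V'$. Thus the left hand side is also the canonical element.
\end{proof}

\subsection{The partition function}

For a source $s$ of index $i$ and height $g$, write $\chi_s = \chi_{i,g}$. Define $\varphi_r$ for a sink $r$ in the same way.
Choose a spanning forest of the undirected graph underlying $\fN$, and let $E$ be the set of cuts outside it.
Let $\theta_e$ be an indeterminate for $e \in E$, and let $\theta_e = 1$ for the other cuts. Define
\begin{equation}
\label{eq:entry}
H_{ab} = \sum \oint \dotsi \oint \chi_{s_a}(u_0) \, \varphi_{r_b}(u_m) \prod_{l=1}^m \theta_{e_l} \Pi_{e_l}(u_{l-1}, u_l) \prod_{l=0}^m M_{S_l}(u_l) \frac{du_l}{2\pi \mathrm{i}},
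\end{equation}
where the sum is over the directed paths $S_0 \xrightarrow{e_1} S_1 \to \dotsb \xrightarrow{e_m} S_m$, with $m \geq 0$, from the strip of $s_a$ to the strip of $r_b$.
If $\fN$ is a forest, there is at most one such path.

\begin{thm}
\label{thm:main}
For every network, $Z(\fN)$ is the coefficient of $\prod_{e \in E} \theta_e^{k_e}$ in $\det [H_{ab}]_{a,b=1}^N$.
In particular, if $\fN$ is a forest, then
\[
Z(\fN) = \det [H_{ab}]_{a,b=1}^N.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:strip}, the weight of a state is a product of determinants, one for each strip.
The heights on a cut from $S$ to $S'$ enter only through $\varphi_{\mathbf{g}}$ in the determinant of $S$ and $\chi_{\mathbf{g}}$ in that of $S'$, and both determinants are linear in these wedge products.
Applying Lemma~\ref{lemma:cut} to every cut, we obtain
\begin{equation}
\label{eq:modes}
Z(\fN) = \sum_{(J_e) \colon |J_e| = k_e} \prod_S \det \bigl[ \br{\chi M_S \varphi} \bigr]_{\chi, \varphi}.
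\end{equation}
Here $\chi$ runs over the sources and chosen modes on the left side of $S$, and $\varphi$ runs over the sinks and chosen modes on its right side. Both are ordered by block, and by position within a block.

Form a directed graph whose vertices are all the sources, sinks, and modes.
For each strip $S$, draw an arc of weight $\br{\chi M_S \varphi}$ from each vertex on its left side to each vertex on its right side. Multiply this weight by $\theta_e$ if the arc ends at a mode of $e$.
The graph is acyclic, and by~\eqref{eq:kernel} the total weight of the paths from $s_a$ to $r_b$ is $H_{ab}$.
By Lemma~\ref{lemma:lgv}, $\det H$ is a signed sum over families of disjoint paths.
Such a family is the same as a set $J_e$ of modes for each cut together with, for each strip, a bijection $\pi_S$ from the chosen vertices on its left to those on its right. Sources and sinks always count as chosen.

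Both sides of a strip have the same number of chosen vertices and the same number of indices. Hence $e \mapsto |J_e| - k_e$ is a flow that is conserved at every strip.
Taking the stated coefficient selects the families for which this flow vanishes on $E$. A conserved flow supported on a forest is zero, so these are exactly the families with $|J_e| = k_e$ for all $e$.

For such a family, the above ordering identifies the chosen vertices on each side of $S$ with $I_S$, and the two identifications of $J_e$ with the indices of $e$ agree. Thus $\pi_S$ is a permutation of $I_S$.
If every $\pi_S$ is the identity, then $s_a$ is joined to $r_a$ for all $a$.
A path crosses a strip at most once, so multiplying one $\pi_S$ by a transposition exchanges the endpoints of two distinct paths. Therefore the sign of the family is $\prod_S \sgn(\pi_S)$.
Summing over the $\pi_S$ gives~\eqref{eq:modes}.
\end{proof}

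\subsection{Jacobi--Trudi formulas}

The kernels can be removed from~\eqref{eq:entry} when the windows are wide enough.

\begin{lemma}
\label{lemma:drop}
Assume that every $\omega_p \neq 0$. Consider a directed path $S_0 \xrightarrow{e_1} \dotsb \xrightarrow{e_m} S_m$ with $m \geq 1$ and $p_-(e_1) \geq \dotsb \geq p_-(e_m)$.
Let $h$ and $f$ be rational functions that are $O(u^{-1})$ at infinity. Suppose that $h / W_{p_-(e_1) - 1}$ and all the $f W_{p_+(e_l)}$ have no poles with $|u| \geq 1$. Then
\[
\oint \dotsi \oint h(u_0) f(u_m) \prod_{l=1}^m \Pi_{e_l}(u_{l-1},u_l) \prod_{l=1}^{m-1} M_{S_l}(u_l) \prod_{l=0}^m \frac{du_l}{2\pi \mathrm{i}} = \br{h M_{S_1} \dotsm M_{S_{m-1}} f}.
\]
\end{lemma}

\begin{proof}
Let $m = 1$ and $e = e_1$. Enlarge the contour of $v = u_1$ slightly, and treat the two terms of~\eqref{eq:kernel} separately.
The functions $f/Y_e^+$ and $h Y_e^-$ are $O(u^{-1})$ and have no poles outside the unit circle.
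Hence the first term vanishes on sending the $v$ contour to infinity. In the second term, sending the $u$ contour to infinity picks up only the pole $u = v$, which leaves $\br{hf}$.

For $m > 1$, expand $\Pi_{e_{m-1}}$ into modes. Each $\chi^{e_{m-1}}_p M_{S_{m-1}}$ satisfies the hypothesis on $h$ for the cut $e_m$, because $p \geq p_-(e_{m-1}) \geq p_-(e_m)$.
So the first case removes $\Pi_{e_m}$ and replaces $f$ by $M_{S_{m-1}} f$, and we finish by induction.
\end{proof}

\begin{ex}
\label{ex:JT}
Take a chain of $n$ strips with indices $[1,\ell]$ and parameters $x_j, z_j$, joined along their whole sides by cuts with window $[\mu_{\ell}, \lambda_1]$. Give the source and sink of index $\ell+1-r$ the heights $\mu_r$ and $\lambda_r$.
By Lemma~\ref{lemma:drop} and continuity in $\omega$, every entry is a single integral $\br{\chi_s M_1 \dotsm M_n \varphi_r}$. At $z = \alpha = \omega = 0$, Theorem~\ref{thm:main} becomes
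\[
g_{\lambda/\mu}(\xx; \beta) = \det \left[ \br{ u^{\lambda_r - \mu_s - r + s - 1} \frac{\prod_{m < s} (1 - \beta_m/u)}{\prod_{m < r} (1 - \beta_m/u) \prod_{j=1}^n (1 - x_j/u)} } \right]_{r,s=1}^{\ell},
\]
which is~\cite[Thm.~4.15]{MS20}. Keeping $\alpha_1, \alpha_2, \dotsc$ gives the Jacobi--Trudi determinant of~\cite{HJKSS} for the dual canonical polynomials.
\end{ex}

\section{Probability theory}
\label{sec:probability}

In this section, we apply Theorem~\ref{thm:main} to planar domains and then interpret the result in LPP.

\subsection{Arbitrary domains}

The \defn{cell} $(i,j)$ is the unit square with upper right corner $(i,j)$.
Let $\Omega$ be a finite set of cells. Its number of \defn{holes} is the first Betti number of the interior of the union of its cells.
A corner of a cell of $\Omega$ is an \defn{interior point} if all four cells around it are in $\Omega$, and a \defn{boundary point} otherwise.
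A \defn{height function} is an integer function on the corners that weakly increases upward and to the right along every side of every cell.

Let $B$ consist of all the boundary points and any $m \geq 0$ interior points. Fix values $g \colon B \to \ZZ$ that extend to at least one height function, and define
\[
Z(\Omega, g) = \sum_{G|_B = g} \prod_{(i,j) \in \Omega} w_i\bigl(G(i,j-1), G(i-1,j), G(i,j); x_j, z_j\bigr),
\]
where the sum is over height functions $G$.

We build a network as follows.
Its strips are the maximal vertical runs of cells. The run of cells $(i,j)$ with $i_0 < i \leq i_1$ has $I_S = [i_0, i_1]$ and parameters $x_j, z_j$, and its sides consist of the points $(i,j-1)$ and $(i,j)$ with $i \in I_S$.
A point of $B$ gives a source if it lies on a left side and a sink if it lies on a right side, so it may give both.
Each maximal vertical run of corners outside $B$ is a cut, whose window runs between the values of $g$ just below and just above it.
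Let $a_S \leq c_S$ be the values of $g$ at the two bottom corners of $S$, and put $w_S = w_{i_0}(a_S, -\infty, c_S; x_j, z_j)$.

\begin{thm}
\label{thm:domains}
The matrix $H$ of this network has size at most $|B|$, and
\[
Z(\Omega, g) \prod_S w_S = \Bigl[ \prod_{e \in E} \theta_e^{k_e} \Bigr] \det H,
\]
where $|E|$ is at most $m$ plus the number of holes.
In particular, if $\Omega$ has no holes and only boundary values are prescribed, then the right hand side is $\det H$.
\end{thm}

\begin{proof}
The states with $a_i \leq c_i$ in every strip are exactly the height functions extending $g$, and the other states have weight $0$.
In a strip, the index $i_0$ contributes $w_S$ and the other indices contribute the weights of the cells. So the formula is Theorem~\ref{thm:main}.
A point lies on the left side of at most one strip, which bounds the size.

The interior of the union of the cells is homotopy equivalent to the graph that joins two strips whenever they share a vertical segment. The cycle rank of this graph is thus the number of holes.
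If $m=0$, each shared segment carries at most one cut, and each prescribed interior point adds at most one more.
\end{proof}

\subsection{Transition probability between down-right paths}

Let $\gamma$ and $\gamma'$ be down-right lattice paths with the same endpoints, with $\gamma'$ above $\gamma$.
We assume that they meet only at their endpoints, since otherwise the problem splits into independent pieces.
Let $\Omega$ be the set of cells between them. It has $\ell$ rows and $n$ columns, say, and row $i$ consists of the cells $(i,j)$ with $j_i < j \leq j'_i$.

Fix $0 < x_j < t_i < 1$. Let $\xi_{ij}$ be independent, with $P(\xi_{ij} = k) = (1 - x_j/t_i)(x_j/t_i)^k$ for $k \geq 0$.
Prescribe integer values of $G$ on $\gamma$ that weakly increase upward and to the right along each step. The \defn{last passage times} are defined by
\[
G(i,j) = \max\bigl(G(i,j-1), G(i-1,j)\bigr) + \xi_{ij}, \qquad (i,j) \in \Omega.
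\]
This is the model of~\cite{MS20} with $t_i$ inverted. The values on $\gamma'$ have probability $0$ unless they extend, together with those on $\gamma$, to a height function.

\begin{cor}
\label{cor:lpp}
Let $g \colon \gamma \cup \gamma' \to \ZZ$ extend to a height function, and let $H$ be the matrix of Theorem~\ref{thm:domains} at $z = \alpha = \omega = 0$. Then $H$ has size $\ell + 2n - 1$, and
\[
P\bigl(G|_{\gamma'} = g|_{\gamma'} \bigm| G|_{\gamma} = g|_{\gamma}\bigr) = \prod_{(i,j) \in \Omega} \Bigl(1 - \frac{x_j}{t_i}\Bigr) \prod_i t_i^{g(i,j_i) - g(i,j'_i)} \prod_S x_S^{a_S - c_S} \det H.
\]
If we also prescribe $G$ at $m$ interior points, then the same formula holds for the corresponding network, with $\det H$ replaced by a coefficient in at most $m$ variables.
\end{cor}

\begin{proof}
Every outcome $G$ is a height function. With $a,b,c$ as in~\eqref{eq:rpp_weight}, its probability is the product over the cells of
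\[
(1 - x_j/t_i) (x_j/t_i)^{c - \max(a,b)} = (1 - x_j/t_i) \, t_i^{a-c} \, w_i(a,b,c;x_j,0).
\]
The powers of $t_i$ telescope along each row, $w_S = x_S^{c_S - a_S}$, and $\Omega$ has no holes. So we may apply Theorem~\ref{thm:domains}.
The sources are the $\ell + n + 1$ points of $\gamma$ other than the last one, together with the top left corners of the $n-1$ strips after the first. This gives $\ell + 2n - 1$ sources.
\end{proof}

\section{The five-vertex model}
\label{sec:five}

In this section, we take $\alpha = 0$ and set every $z_S$ and $t_i$ equal to a single parameter $t$. The particles then become nonintersecting paths.

\subsection{Simply connected domains}

Let $D$ be a finite set of vertices $(p,j) \in \ZZ^2$ such that the closed unit squares centered at them form a disk.
Declare each edge joining $D$ to its complement to be occupied or empty.
A state of the \defn{five-vertex model} is a family of vertex-disjoint up-right paths through $D$ that enter and leave by exactly the occupied boundary edges. The weight of the vertex $(p,j)$ is
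\[
\begin{array}{ccccc}
\toprule
\text{empty} & \text{left to right} & \text{bottom to top} & \text{left to top} & \text{bottom to right}
\\ \midrule
1 - \omega_p x_j & 1 - \omega_p t & x_j & x_j - t & 1
\\ \bottomrule
\end{array}
\]
Up to a change of parameters and a gauge transformation, these are the weights of~\cite{dGKWZ26}. The free fermion condition holds only for $t = 0$.
Let $Z(D)$ be the partition function. We assume that a state exists and that $x_j \neq t$.

Label the corners of the squares by integers that increase by $1$ on crossing a path from its right to its left and are otherwise constant.
The labels on the boundary of the disk are determined by the boundary condition, once we fix one of them. A path has index $i$ if it separates the labels $i-1$ and $i$.

The strips of our network are the maximal vertical runs of $D$ that meet a path. The paths meeting a strip have consecutive indices, which form $I_S$.
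Suppose the strip occupies rows $p_0, \dotsc, p_1$. The left position of a path is the row in which it enters, or $p_0 - 1$ if it enters from below. Its right position is the row in which it exits, or $p_1 + 1$ if it exits upward.
A path of index $i$ at position $p$ has height $p - i$.

Occupied boundary edges give the sources and sinks.
If two adjacent strips share the rows $[p_-, p_+]$ and the paths crossing there have indices $[i_-, i_+] \neq \emptyset$, then we join them by a cut with window $[p_- - i_-, p_+ - i_+]$.
The corners of a strip and the ends of a shared segment lie on the boundary of the disk, so none of these data depends on the state.
Positions strictly increase from one block to the next, so the windows are ordered as required.

\begin{thm}
\label{thm:five}
Suppose $N$ paths enter $D$, and let $H$ be the $N \times N$ matrix~\eqref{eq:entry} of this network. We have
\[
Z(D) = \prod_{(p,j) \in D} (1 - \omega_p x_j) \prod_{\mathrm{below}} \frac{1 - \omega_p x_j}{x_j - t} \prod_{\mathrm{above}} (1 - \omega_p x_j) \, \det H.
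\]
The last two products are over the paths entering $D$ from below and those leaving it upward, and in them $(p,j)$ is the outer end of the boundary edge.
\end{thm}

\begin{proof}
Each shared segment is a chord of the disk, so the network is a forest and $Z(\fN) = \det H$.

Consider the path of index $i$ in a strip with parameter $x$, with left position $p = i + a$ and right position $p' = i + c$.
The condition $b > a$ says that the right position of path $i-1$ is at least $p$, that is, the two paths meet. In that case~\eqref{eq:weight} vanishes, since $y_a - z = t - t$.
Otherwise~\eqref{eq:weight} is $0$ for $p' < p$, and it equals
\[
\frac{1 - \omega_p t}{1 - \omega_p x} \quad \text{for } p' = p, \qquad\qquad \frac{(x-t) x^{p'-p-1}}{\prod_{m=p}^{p'} (1 - \omega_m x)} \quad \text{for } p' > p.
\]
This is the product of the vertex weights along the path, each divided by the weight of the empty vertex.
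If the path enters from below or exits upward, then the product includes one turn outside $D$, which the last two factors in the theorem remove.
\end{proof}

\begin{remark}
For $\omega = 0$, $x_j = 1$, and $t = 1-q$, Theorem~\ref{thm:five} counts nonintersecting paths in $D$ by their left-to-top turns.
By~\eqref{eq:kernel}, each entry of $H$ is a product of matrices whose sizes are bounded by the number of rows of $D$. Hence this generating function can be computed with a number of arithmetic operations that is polynomial in $|D|$.
\end{remark}

\begin{ex}
Keep the parameters of the remark. Let $D$ consist of rows $1, \dotsc, 5$ of the first column and rows $2, \dotsc, 6$ of the second. Let paths enter from the far left in rows $1$ and $4$ and leave on the far right in rows $4$ and $6$.
There are two states, each of weight $q^4$. The only cut has indices $[1,2]$, window $[1,3]$, and modes $\varphi^e_p = u^{p-2}(u-t)$ for $2 \leq p \leq 5$. We compute
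\[
H = \begin{bmatrix} q & q & q & q \\ 0 & 0 & 1 & 1 \end{bmatrix}
\begin{bmatrix} q & q^2 \\ q & q^2 \\ 1 & q^2 \\ 0 & q \end{bmatrix}
= \begin{bmatrix} 2q^2 + q & 3q^3 + q^2 \\ 1 & q^2 + q \end{bmatrix},
\qquad \det H = 2q^4.
\]
\end{ex}

\subsection{Skew shapes}

Now suppose that $D$ is a \defn{skew shape}: each column is a single run, and the top rows and bottom rows of the columns both weakly decrease from left to right.
All paths then enter along the lower boundary and leave along the upper one, so their indices are $1, \dotsc, N$ from lower right to upper left.

Suppose path $a$ enters at the vertex $(p,j) \in D$, and put $\epsilon = 1$ if it enters from below and $\epsilon = 0$ otherwise.
Suppose path $b$ leaves from the vertex $(p',j') \in D$, and put $\epsilon' = 1$ if it leaves upward and $\epsilon' = 0$ otherwise.
Set $K_{ab} = 0$ if $p' < p$ or $j' < j$. Otherwise, set
\[
K_{ab} = \br{ u^{p' - p + \epsilon + \epsilon' - 1} \Bigl( \frac{u-t}{u} \Bigr)^{b-a} \prod_{m=p}^{p'} \frac{1}{1 - \omega_m u} \prod_{m=j}^{j'} \frac{\kappa_m}{u - x_m} }.
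\]
Here $\kappa_j = 1$ if $\epsilon = 1$. Among the remaining factors, $\kappa_{j'} = x_{j'} - t$ if $\epsilon' = 1$, and all the others are $\kappa_m = u - t$.

\begin{cor}
\label{cor:skew}
For a skew shape $D$, we have
\[
Z(D) = \prod_{(p,j) \in D} (1 - \omega_p x_j) \det [K_{ab}]_{a,b=1}^N.
\]
\end{cor}

\begin{proof}
By continuity, assume that every $\omega_p \neq 0$. Absorb the last two products of Theorem~\ref{thm:five} into the corresponding rows and columns of $H$. We use the identity
\begin{equation}
\label{eq:partial}
(1 - \omega x) \frac{u-t}{u-x} = (x-t) \frac{1 - \omega u}{u - x} + (1 - \omega t).
\end{equation}

Consider a sink $r$ at the top of a strip $S$ with parameter $x$, and let $\omega$ be the parameter of its position.
In~\eqref{eq:entry}, the function $M_S \varphi_r$ is paired only with sources and modes $\chi$ on the left side of $S$.
Their blocks have indices at most that of $r$ and windows strictly below the height of $r$. So $\chi \varphi_r$ has no poles inside the circle, and $\br{\chi \varphi_r} = 0$.
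By~\eqref{eq:partial}, we may replace $(1 - \omega x) M_S \varphi_r$ by $(x-t)(1 - \omega u)\varphi_r/(u-x)$.
In the same way, for a source $s$ at the bottom of $S$, we may replace $\frac{1 - \omega x}{x-t} \chi_s M_S$ by $(1 - \omega u)\chi_s/(u-x)$.
If a bottom source and a top sink lie in the same strip, then the only pole of $\chi_s M_S \varphi_r$ inside the circle is $x$, and the normalized residue is $K_{ab}$.

After these replacements, the $\omega$'s occur in the source function through $W_{p-1}$ and in the sink function through $1/W_{p'}$.
For the cut between columns $m$ and $m+1$, the position $p_-$ is the bottom row of column $m$ and $p_+$ is the top row of column $m+1$.
Since $D$ is a skew shape, Lemma~\ref{lemma:drop} removes all the kernels and leaves the integral defining $K_{ab}$. If $p' < p$, the integrand is $O(u^{-2})$ with no poles outside the circle, so the entry is $0$.

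Finally, the network has no cut between two adjacent columns if no path crosses there. In that case $H$ and $K$ are both block triangular, and the argument above applies to their diagonal blocks.
\end{proof}

When $D$ is a rectangle and all paths enter on the left and leave on the right, Corollary~\ref{cor:skew} is the setting of~\cite[Thm.~2.1]{dGKWZ26} after a reflection. For homogeneous weights, it is closely related to the determinant of~\cite{Kra95}.

\begin{ex}
Let $D$ be the $2 \times 2$ square, with $\omega = 0$ and $x_1 = x_2 = x$. Path $1$ enters $(1,2)$ from below and leaves it to the right. Path $2$ enters $(1,1)$ from the left and leaves $(2,2)$ upward. Then
\[
\det K = \det \begin{bmatrix} 1 & x(x-t) \\ 1 & (x-t)(2x-t) \end{bmatrix} = (x-t)^2,
\]
which is the weight of the unique state.
\end{ex}

\end{document}
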